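# Large indecomposable persistence modules from one graph and 5d+3 points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchet and Escolar constructed indecomposable persistence modules of arbitrarily large dimension on every representation-infinite commutative grid. They realized these modules by spaces and, on the $2\times5$ grid, by Vietoris–Rips complexes in $\mathbb R^3$ that are stable under perturbation. We give a short, self-contained proof of all of this. One planar graph with four subgraphs realizes every grid in every orientation. The Rips realization uses two nested point clouds and is verified from a table of nine distances.

## 1. The theorem

Fix a field $K$, also used for homology. A *grid* is a product of finitely many finite paths, each oriented arbitrarily. A *box* in it is a product of subpaths. A *module* on a grid is a commutative diagram of finite-dimensional vector spaces.

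For an operator $T$ on $E=K^d$, $d\ge1$, let $M_T$ be the module

$$
\begin{array}{ccccccccc}
E&\xrightarrow{\binom10}&E^2&=&E^2&\xrightarrow{(1\ 0)}&E&\to&0\\
\uparrow&&\uparrow{\scriptstyle\binom1T}&&\uparrow{\scriptstyle\varphi}&&\uparrow{\scriptstyle(1\ 1)}&&\uparrow\\
0&\to&E&\xrightarrow{\binom01}&E^2&=&E^2&\xrightarrow{(0\ 1)}&E
\end{array}
\qquad \varphi=\begin{pmatrix}1&1\\1&T\end{pmatrix}.
$$

Taking $T$ to be the Jordan block $J_d(\lambda)$, $\lambda\in K$, gives the module $M(d,\lambda)$ of [1].

Define points of $\mathbb R^3$ by

$$
\begin{array}{lll}
p_i=(5i,0,0),&x_i=(5i+2,0,\sqrt{20})&(0\le i\le d),\\
q_i=(5i-2,3,0),&y_i=(5i-2,3,\sqrt{20})&(1\le i\le d),\\
z_0=(0,0,\sqrt{20}),&z_i=(5i,1,\sqrt{20})&(1\le i\le d).
\end{array}
$$

Let $P_u$ consist of all $5d+3$ points, and let $P_\ell=P_u\setminus\{z_0,\dots,z_d\}$. Write $\mathrm{Rips}_t(P)$ for the complex of subsets of $P$ whose pairwise distances are less than $\sqrt{t+20.5}$.

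**Theorem.**

**(a)** The modules $M(d,\lambda)$ are indecomposable and pairwise non-isomorphic.

**(b)** Let $G$ be a grid containing a $2\times5$, $3\times3$ or $2\times2\times2$ box. Then $G$ has pairwise non-isomorphic indecomposable modules $F(d,\lambda)$, for $d\ge1$ and $\lambda\in K$, whose nonzero spaces have dimension $d$ or $2d$. Each $F(d,0)$ is $H_1$ of a diagram of inclusions of simplicial complexes in $\mathbb R^3$. On the grid displayed above, $F(d,0)\cong M(d,0)$.

**(c)** The inclusions $\mathrm{Rips}_t(P_\ell)\subset\mathrm{Rips}_t(P_u)$, for $t=0,4,5,8,9$, form a $2\times5$ diagram whose $H_1$ is isomorphic to $M(d,0)$. Moving each point by at most $1/50$ changes none of the ten complexes.

The grids not covered by (b) are paths and the $2\times n$ grids with $n\le4$. These are representation-finite, by Gabriel's theorem and [2], so (b) covers every representation-infinite grid.

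### Previous work

The theorem is due to Buchet and Escolar [1], with different spaces and point clouds. Theirs is the only proof of the whole statement that I know. The representation types were known earlier: see [2] for $2\times n$ grids, and the results quoted in [3, Theorem 1.3] for equioriented planar grids.

General realization theorems are due to Carlsson and Zomorodian [4], to Harrington, Otter, Schenck and Tillmann [5], and to Bauer, Botnan, Oppermann and Steen [6]. The last paper also obtains infinitely many indecomposables on grids as summands of $H_0$. These results produce diagrams of spaces. They do not supply point clouds in $\mathbb R^3$ with scales and tolerance independent of $d$.

### What is new

The contribution is the simpler proof, compared here with the expanded version of [1].

| Step | In [1] | Here |
|---|---|---|
| Indecomposability of $M(d,\lambda)$ | arrow category, maps between interval modules, Toeplitz matrices, local rings | four subspaces and one eigenline |
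| Other orientations of $2\times5$ | adaptation indicated | four explicit patterns |
| Spaces | eight separate diagrams | one graph and its cones |
| Point clouds | seven tiles of 13 points, giving two clouds of $27d+4$ points and a vertex map | $4d+2$ points inside $5d+3$ |
| Rips homology | read from drawings of the tiles at five radii | one exact sequence and nine distances |

Part (c) is slightly stronger than the original, because the clouds are nested. To recover the bijective vertex map of [1], add $d+1$ distant isolated points to $P_\ell$ and map them to the $z_i$.

Several ingredients are borrowed. The four subspaces below are classical [7], and reductions of grids to them appear in [1] and [6, Section 9]. Our graph is the "sandal" of [1] laid flat. Lemma 2 adapts the computation of Rips homology from the edges between two clusters, as in [8] and [9, Section 5.2]. The proofs use only linear algebra and elementary simplicial homology.

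## 2. Four subspaces: proof of (a)

In $V=E\oplus E$ consider

$$U_1=E\oplus0,\qquad U_2=0\oplus E,\qquad U_3=\{(e,e)\},\qquad U_4=\{(e,Te)\}.$$

Primes will denote the same objects for a second operator $T'$. We use the following observation.

> $(*)$ A linear map $g:V\to V'$ with $g(U_k)\subset U_k'$ for all $k$ has the form $f\oplus f$, where $fT=T'f$.

Indeed, $k=1,2$ make $g$ block diagonal, $k=3$ makes the blocks equal, and $k=4$ gives $fT=T'f$.

**Lemma 1.** Let $(F_T)$ be a family of modules with the space $E$ (respectively $V$) at a fixed vertex $o$. Suppose every morphism $h:F_T\to F_{T'}$ is determined by $h_o$, and $h_o=f$ (respectively $f\oplus f$) with $fT=T'f$. Then the modules $F_{J_d(\lambda)}$ are indecomposable and pairwise non-isomorphic.

*Proof.* If $h$ is an isomorphism, so is $f$. The two Jordan blocks are then similar, hence equal.

If $h$ is the projection onto a direct summand, then $f$ is an idempotent commuting with $J=J_d(\lambda)$. Its kernel and image are complementary $J$-invariant subspaces. Since $J-\lambda$ is nilpotent, every nonzero invariant subspace contains the line $\ker(J-\lambda)$. So $f$ is $0$ or $1$, and therefore so is $h$. ∎

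Apply this to $M_T$, with $o$ the top middle vertex. The maps into $o$ from the first top vertex and the second bottom vertex have images $U_1$ and $U_4$. The arrow out of $o$ has kernel $U_2$. Finally, $U_3=\varphi(E\oplus0)$, and $E\oplus0$ is the kernel of the map from the middle to the end of the bottom row. Morphisms respect kernels and images, so $(*)$ applies to $h_o$.

Suppose $h_o=0$. At the bottom middle vertex we have $\varphi'h=0$. There $h$ respects the two coordinate summands (a kernel and an image), and $\varphi'$ is injective on each. So $h$ vanishes at that vertex too. Every other space injects into, or is a quotient of, the middle space of its row. Hence $h=0$, and Lemma 1 proves (a). ∎

If $T$ is nilpotent, then $\varphi$ is invertible. Using it to identify the two middle spaces turns $M_T$ into

$$
\begin{array}{ccccccccc}
U_1&\to&V&\to&V&\to&V/U_2&\to&0\\
\uparrow&&\uparrow&&\uparrow&&\uparrow&&\uparrow\\
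0&\to&U_4&\to&V&\to&V&\to&V/U_3,
\end{array}\tag{1}
$$

where all maps are induced by the identity of $V$.

## 3. One graph: proof of (b)

Let $Q$ be the poset of the following eleven symbols, each lying below all symbols in later groups:

$$\bot\quad<\quad U_1,\dots,U_4\quad<\quad V\quad<\quad V/U_1,\dots,V/U_4\quad<\quad\top.$$

Read the symbols as vector spaces, with $\bot$ and $\top$ as $0$. Inclusions and quotient maps make this a commutative diagram. Thus any labelling of a grid by $Q$ that weakly increases along arrows defines a module $F_T$. Put $F(d,\lambda)=F_{J_d(\lambda)}$.

### Realizing all labellings at once

Let $T=N=J_d(0)$, so that $Ne_i=e_{i-1}$ with $e_0=0$. Let $\Gamma$ be the plane graph formed by a row of $2d$ squares. Call their anticlockwise boundaries $u_1,v_1,\dots,u_d,v_d$, from left to right, and put $v_0=0$. Identify $H_1(\Gamma)$ with $V$ by $u_i=(e_i,0)$ and $v_i=(0,e_i)$. Define four connected subgraphs:

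| Subgraph | Edges deleted from $\Gamma$ | Boundaries of its bounded faces |
|---|---|---|
| $\Gamma_1$ | the bottom of each $v_i$ | $u_i$ |
| $\Gamma_2$ | the bottom of each $u_i$ | $v_i$ |
| $\Gamma_3$ | the right side of each $u_i$ | $u_i+v_i$ |
| $\Gamma_4$ | the right side of each $v_i$ | $u_i+v_{i-1}$ |

The last column shows that $H_1(\Gamma_k)=U_k$. Let $C$ denote the cone from a fixed point off the plane. Mayer–Vietoris gives $H_1(\Gamma\cup C\Gamma_k)=V/U_k$. Hence the inclusions

$$\varnothing\ \subset\ \Gamma_j\ \subset\ \Gamma\ \subset\ \Gamma\cup C\Gamma_k\ \subset\ C\Gamma$$

realize the whole diagram on $Q$ in $\mathbb R^3$. They therefore realize $F(d,0)$ for every labelling. It remains to choose labellings to which Lemma 1 applies.

### Choosing the labellings

**The $2\times5$ grid.** Draw the vertical arrows upward, and label both middle vertices $V$. Read each half of the grid from the middle column outward. Label it by whichever of these four patterns has its orientation:

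$$
\begin{array}{ccccc}V&\leftarrow&V&\leftarrow&U_j\\V&\leftarrow&U_k&\leftarrow&\bot\end{array}
\qquad\qquad
\begin{array}{ccccc}V&\to&V/U_j&\to&\top\\V&\to&V&\to&V/U_k\end{array}
$$

$$
\begin{array}{ccccc}V&\leftarrow&V&\to&V/U_j\\V&\leftarrow&U_k&\to&U_k\end{array}
\qquad\qquad
\begin{array}{ccccc}V&\to&V/U_j&\leftarrow&V/U_j\\V&\to&V&\leftarrow&U_k\end{array}
$$

Use $(j,k)=(1,4)$ for the left half and $(2,3)$ for the right half. When all horizontal arrows point right, this gives (1), so $F(d,0)\cong M(d,0)$.

**The $3\times3$ grid.** Label the centre $V$. Label its $k$-th neighbour $U_k$ if the arrow points to the centre, and $V/U_k$ otherwise. Label a corner $\bot$ if it is a source and $\top$ if it is a sink. Give any other corner the label of the vertex it points to.

In both grids the vertices labelled $V$ form a connected set, so a morphism has the same component $g$ at all of them. For each $k$ there is an arrow $U_k\to V$ or $V\to V/U_k$, so $(*)$ applies to $g$. Every other nonzero space is joined to a copy of $V$ by such an arrow and possibly an identity, so $g$ determines the morphism. Lemma 1 applies.

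**The cube.** Every orientation is isomorphic to $\{0<1\}^3$. Use the labels

| $000$ | $100$ | $010$ | $110$ | $001,\ 011,\ 101$ | $111$ |
|---|---|---|---|---|---|
| $\bot$ | $U_4$ | $U_3$ | $V/U_2$ | $V/U_1$ | $\top$ |

Identify $U_3$, $U_4$ and $V/U_2$ with $E$ by the first coordinate, and $V/U_1$ with $E$ by the second. The nonzero spaces form a hexagon with five identity arrows and one arrow $T$, as in [1]. A morphism therefore has the same component $f$ at all six vertices, and $fT=T'f$. Lemma 1 applies.

**Larger grids.** Label a box as above. Label an outside vertex $\top$ if a directed path from the box reaches it, and $\bot$ otherwise. No directed path leaves a box and returns, so the labels still weakly increase. The module is zero outside the box, so Lemma 1 still applies. This proves (b). ∎

## 4. Two layers: proof of (c)

Let the vertices of a simplicial complex $X$ be partitioned into *layers* $A$ and $B$, with induced subcomplexes $X_A$ and $X_B$. A *bridge* is an edge between the layers, oriented from $A$ to $B$. In the vector space with basis $A$, put

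$$
\begin{aligned}
Z&=\langle a-a' : a,a'\text{ have bridges to the same component of }X_B\rangle,\\
R&=\langle a-a' : a,a'\text{ have bridges to the same vertex of }B\rangle.
\end{aligned}
$$

**Lemma 2.** Suppose that $X_A$ is connected, that $H_1(X_A)=H_1(X_B)=0$, and that any two bridges with a common end span a triangle of $X$. Then sending each bridge to its end in $A$, and every other edge to $0$, induces an isomorphism $H_1(X)\cong Z/R$.

*Proof.* The subcomplex $L=X_A\sqcup X_B$ contains every vertex. So $H_1(X,L)$ is generated by the bridges, with one relation for each triangle not in $L$, equating its two bridges. By hypothesis, the relations say exactly that bridges with a common end are equal. Thus $H_1(X,L)$ is the span of the vertices of $A$ that have a bridge, modulo $R$.

In the exact sequence

$$0\to H_1(X)\to H_1(X,L)\to H_0(L),$$

the last map sends a bridge to its component in $X_B$ minus the component $X_A$. A combination of bridges is in the kernel exactly when its coefficients sum to zero over each component of $X_B$. So the kernel is $Z/R$. ∎

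Let $X$ be any of the ten complexes in (c). Let $A$ consist of the $p_i$ and $q_i$, and let $B$ be the layer at height $\sqrt{20}$. All squared distances are integers, and a pair is an edge exactly when its squared distance is at most $20+t$. Call the absolute difference of the first coordinates of a pair its *gap*.

**The layers.** Within a layer the first coordinates are distinct integers, and we order the points by them. A pair with gap $m$ has squared distance between $m^2$ and $m^2+9$, and

$$m^2+9\le\max\{18,(m+1)^2\}.$$

So a pair is an edge if its gap is at most $3$, or is smaller than the gap of some edge. Hence the ends of an edge and all points between them span a simplex. Every cycle is therefore homologous to one using only edges between consecutive points. Those edges form a forest, so both layers have $H_1=0$.

Consecutive points have gap at most $3$, with one exception: in $P_\ell$ the points $y_i,x_i$ are consecutive, at squared distance $25$. Thus all layers are connected, except for $B$ in $P_\ell$ at $t=0,4$. Its components are then the pairs $\{x_{i-1},y_i\}$ and the point $x_d$.

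**The bridges.** A pair of points in different layers has squared distance $20+s$, where $s$ is the squared distance in the first two coordinates. It is a bridge exactly when $s\le t$. As $t\le9$, only pairs with gap at most $3$ matter. These are:

| Pair | $q_iy_i$ | $p_iz_i$ | $p_ix_i$ | $q_iz_i$ | $p_ix_{i-1}$ | $q_ix_{i-1}$ | $p_iy_i$ | $q_{i+1}z_i$ | $p_{i-1}y_i$ |
|---|---|---|---|---|---|---|---|---|---|
| $s$ | 0 | 1 | 4 | 8 | 9 | 10 | 13 | 13 | 18 |

For $p_0z_0$ and $q_1z_0$ the values are instead $0$ and $18$. Only the first five columns ever give bridges.

At each point, at most one bridge has $s>4$. If two bridges share an end, their other ends are therefore at distance at most $2+\sqrt t$. Since $(2+\sqrt t)^2\le16+t$, the bridges span a triangle. So Lemma 2 applies to all ten complexes. Its isomorphisms commute with the inclusions, because they are all defined by the same rule on edges.

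**The module.** Let $V$ now be the space of combinations of points of $A$ with coefficient sum zero. With $i$ ranging over $1,\dots,d$, put

$$U_1=\langle q_i-p_0\rangle,\quad U_2=\langle p_i-q_i\rangle,\quad U_3=\langle p_i-p_{i-1}\rangle,\quad U_4=\langle q_i-p_{i-1}\rangle.$$

We read off $Z$ and $R$ from the table.

- **$Z$ for $P_u$.** At $t=0$ the points of $A$ with bridges are $p_0$ and the $q_i$, so $Z=U_1$. From $t=4$ on, every point of $A$ has a bridge, so $Z=V$.
- **$R$ for $P_u$.** It is $0$ for $t\le5$. At $t=8$ the point $z_i$ is joined to $p_i$ and $q_i$, so $R=U_2$. At $t=9$ the point $x_{i-1}$ is also joined to $p_{i-1}$ and $p_i$, so $R=U_2+U_3=V$.
- **$Z$ for $P_\ell$.** At $t=0$ the bridges $q_iy_i$ end in different components, so $Z=0$. At $t=4$ the component $\{x_{i-1},y_i\}$ is joined to $p_{i-1}$ and $q_i$, and $x_d$ only to $p_d$, so $Z=U_4$. From $t=5$ on, $Z=V$.
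- **$R$ for $P_\ell$.** It is $0$ for $t\le8$, and $U_3$ at $t=9$.

The quotients $Z/R$ thus form diagram (1). To identify the operator, write $V=E\oplus E$ using the basis

$$(e_i,0)=q_i-p_0,\qquad (0,e_i)=p_i-q_i.$$

Then $U_1$ and $U_2$ are the coordinate summands. Since $p_i-p_0=(e_i,e_i)$, the subspace $U_3$ is the diagonal. Finally,

$$q_i-p_{i-1}=\big((1-N)e_i,\,-Ne_i\big),$$

so $U_4$ is the graph of $T=-N(1-N)^{-1}$. This operator is nilpotent with one-dimensional kernel, hence similar to $J_d(0)$. The module is therefore $M_T\cong M(d,0)$.

**Stability.** Squared distances are integers, while the squared thresholds are half-integers below $30$. Every distance therefore differs from every threshold by at least $\sqrt{30}-\sqrt{29.5}>1/22$. Moving each point by at most $1/50$ changes distances by at most $1/25$, so no edge appears or disappears. This proves (c). ∎
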